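# Complexes of modules over non-isolated surface singularities and matrix problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burban and Drozd proved that the maximal Cohen–Macaulay modules over a degenerate cusp form a tame category. We show that the same holds for all finitely generated modules, and for all bounded complexes of them, once modules of finite length are neglected. More generally, the bounded derived category of the punctured spectrum of a non-normal Cohen–Macaulay surface singularity is tame if the singularity is of semi-log canonical type. In all other cases the coherent sheaves on the punctured spectrum are already wild. The residue field is algebraically closed of any characteristic, and the ring need not contain a field.

## 1. Introduction, motivation and earlier results

Let $A=\mathbb C[[x,y,z]]/(xyz)$. How large a part of the category of $A$-modules can be classified? The modules of finite length cannot, since they are wild already over $\mathbb C[[x,y]]$. The maximal Cohen–Macaulay modules can, by a theorem of Burban and Drozd [BD1]. We shall see that the modules of finite length are the only obstacle, and we determine all non-isolated surface singularities with this property.

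Throughout, $(A,\mathfrak m)$ is a complete Cohen–Macaulay local ring of dimension two which is not normal. Its residue field $k$ is algebraically closed, and $U=\operatorname{Spec}A\setminus\{\mathfrak m\}$. The category $\operatorname{Coh}U$ is the quotient of $A$-mod by the modules of finite length, and there are full embeddings
$$\operatorname{CM}(A)\subset\operatorname{Coh}U\subset D^b(\operatorname{Coh}U).$$

For a normal surface singularity the analogous category $\operatorname{Coh}U$ is hereditary, so complexes bring nothing essentially new. Over $\mathbb C$, the normal log canonical singularities are of finite or tame Cohen–Macaulay type [Ka, DGK], and the remaining normal Gorenstein ones are wild [FR].

In the non-normal case, Buchweitz, Greuel and Schreyer treated the hypersurfaces $A_\infty$ and $D_\infty$ [BGS]. Burban and Drozd [BD1] described $\operatorname{CM}(A)$ by a category of triples and deduced the tameness of degenerate cusps in characteristic zero. They also announced results for two further series of rings, $D(\underline w)$ and $\widetilde D(\underline w)$. Here $\operatorname{Coh}U$ has infinite global dimension, torsion subsheaves need not split off, and a complex is not determined by its cohomology. Derived tameness was known for nodal algebras and for certain projective nodal curves [BD2, BD3, BD4]. I know of no earlier result of this kind for $U$.

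We say that $A$ is of *slc type* if the singular points of $U$ are nodes and the normalization, together with the conductor, is log canonical (Definition 2.1).

**Result A.** *If $A$ is of slc type, then $D^b(\operatorname{Coh}U)$ is tame.* Apart from torsion sheaves at regular points and their shifts, its indecomposable objects form countably many one-parameter families and a countable remainder. Each family is given by a gluing matrix $\theta_0\otimes1+\theta_1\otimes J$. The remainder contains all non-perfect indecomposable complexes. See Theorem 6.2.

**Result B.** *If $A$ is not of slc type, then $\operatorname{Coh}U$ is wild.* See Theorem 7.1.

**Result C.** Restricting Result A to $\operatorname{CM}(A)$ extends the tameness theorem of [BD1] to all rings of slc type, in all characteristics (Corollary 6.3). This includes $W(k)[[x,y]]/(pxy)$, as well as wildly ramified and inseparable pinch points in residue characteristic two.

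**Result D.** The underlying matrix problems, *decorated bunches of semi-chains*, are tame (Theorem 4.3). They combine the decorations of [BD1] with the special elements of [Bo, CB] and with quadratic field extensions as in [BC]. The proof iterates a single reduction step.

## 2. Generalities on non-isolated surface singularities

A closed point $p\in U$ is a *node* if the following hold:

- $A_p$ is reduced;
- the maximal ideal of $A_p$ is the Jacobson radical of its normalization $R_p$;
- $C_p=R_p/pR_p$ has dimension two over $K_p=A_p/pA_p$.

The field $K_p$ is complete for a discrete valuation with residue field $k$. Thus $C_p$ is either $K_p\times K_p$ (a *split* node) or a totally ramified quadratic extension of $K_p$, possibly inseparable.

Let $X$ be the spectrum of a complete normal two-dimensional local domain with residue field $k$, and let $D\ne0$ be a reduced divisor. Take a log resolution $f:Y\to X$ with reduced exceptional divisor $E_Y\neq0$, and let $D_Y$ be the strict transform of $D$. There is a unique exceptional $\mathbb Q$-divisor $B$ such that $K_Y+D_Y+B$ is numerically trivial. The pair $(X,D)$ is *log canonical* if $B\le E_Y$. This does not depend on $Y$.

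**Definition 2.1.** The ring $A$ is of *slc type* if every singular point of $U$ is a node and all pairs $(\operatorname{Spec}R_j,D_j)$ are log canonical. Here $R=\prod R_j$ is the normalization of $A$, and $D_j$ is the sum of the prime divisors of $R_j$ lying over nodes.

No $\mathbb Q$-Gorenstein condition is imposed. Since $U$ is connected, every $D_j$ is non-zero. The next lemma is standard, cf. [Ko, §3.3]. We recall its proof, which is purely numerical.

**Lemma 2.2.** *The resolution can be chosen so that the following holds.*

1. *If $(X,D)$ is log canonical, then the exceptional curves are rational and form one of these configurations:*
   - (i) *a chain with a branch of $D_Y$ at one end;*
   - (ii) *a chain with a branch of $D_Y$ at each end;*
   - (iii) *a chain with a branch of $D_Y$ at one end and two $(-2)$-curves attached at the other end.*
2. *Otherwise $B\cdot D_q>1$ for every branch $D_q$ of $D_Y$.*

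*Proof.* Valencies refer to the dual graph of $E_Y+D_Y$. A *twig* is a maximal chain of rational exceptional curves of valency at most two that starts with a curve of valency one. After contractions we may assume that $E_Y$ is a twig or that no twig contains a $(-1)$-curve.

Put $G=K_Y+D_Y+E_Y$. An exceptional curve $E$ of genus $g$ and valency $r$ has $G\cdot E=2g-2+r$. Let $T\geq0$ be the $\mathbb Q$-divisor on the twigs such that $G-T$ is numerically trivial on them. If $E_Y$ is a twig, then $B=E_Y-T$ and we are in case (i).

Otherwise no twig meets $D_Y$. The coefficient of $T$ at the last curve of a twig is the inverse of the determinant of the twig, hence at most $1/2$. Suppose $E$ lies in no twig and meets $r'$ twigs. Then $r'\le r-1$, since $E$ is connected to $D_Y$. If $g=0$, then $r\ge2$, and $r\ge3$ when $r'>0$. Therefore
$$(G-T)\cdot E\ \ge\ 2g-2+r-r'/2\ \ge\ 0 .$$
The left side vanishes only if $g=0$ and either $(r,r')=(2,0)$, or $(r,r')=(3,2)$ with both twigs single $(-2)$-curves.

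The exceptional divisor $B-E_Y+T$ is numerically equivalent to $-(G-T)$. By negative definiteness, it is zero or all its coefficients are positive. In the first case the pair is log canonical of type (ii) or (iii). In the second case $B\cdot D_q>1$ for all $q$, and the pair is not log canonical. ∎

An additive functor is a *representation equivalence* if it is full, is essentially surjective and reflects isomorphisms. It then induces a bijection on isomorphism classes of indecomposable objects.

## 3. Main construction

In this section all singular points of $U$ are nodes. Let $\nu:\widetilde U\to U$ be the normalization and $\widetilde Z$ the preimage of the nodes. Write $L_q$ for the residue field of $q\in\widetilde Z$, and put
$$K=\prod_pK_p,\qquad C=\prod_pC_p=\prod_{q\in\widetilde Z}L_q,\qquad \Phi^n(N)=H^n(N\otimes^{\mathbf L}C).$$
The following is the analogue for $U$ of the construction in [BD2].

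**Definition 3.1.** An object of $\operatorname{Tri}(A)$ is a triple $(N,V,\theta)$. Here $N\in D^b(\operatorname{Coh}\widetilde U)$, $V=(V^n)_{n\in\mathbb Z}$ is a sequence of $K$-modules, and the $\theta^n:C\otimes_KV^n\to\Phi^n(N)$ are isomorphisms. Morphisms are pairs of morphisms commuting with $\theta$. The category $\operatorname{Tri}_s(A)$ is defined in the same way, with $V^n$ and $\theta^n$ given only for $n\ge s$.

For a triple $T$ of either kind, put
$$\mathbb G(T)=\operatorname{Cone}\Big(\nu_*N\oplus\bigoplus V^n[-n]\xrightarrow{(\mathrm{can},\,-\theta)}\bigoplus\Phi^n(N)[-n]\Big)[-1].$$
The sums run over the degrees in which $V^n$ is given. This object is well defined up to isomorphism and is additive in $T$.

**Theorem 3.2.**

1. *The functor $\mathbb F:\operatorname{Perf}U\to\operatorname{Tri}(A)$, $X\mapsto(\mathbf L\nu^*X,H^*(X\otimes^{\mathbf L}K),\mathrm{can})$, is a representation equivalence, and $\mathbb F\mathbb G(T)\cong T$.*
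2. *Every non-perfect indecomposable object of $D^b(\operatorname{Coh}U)$ has the form $\tau_{>s}\mathbb G(T)$, where $T\in\operatorname{Tri}_s(A)$ is indecomposable and $\Phi^n(N)\ne0$ for some $n<s$.*

*Proof.* The exact sequence $0\to\mathcal O_U\to\nu_*\mathcal O_{\widetilde U}\oplus K\to C\to0$ gives a triangle
$$X\to\nu_*\mathbf L\nu^*X\oplus(X\otimes^{\mathbf L}K)\to X\otimes^{\mathbf L}C\to X[1].\tag{3.1}$$

(1) The rings $K$ and $C$ are semisimple, so morphisms in their derived categories are just maps on cohomology. Applying $\operatorname{Hom}(X',-)$ to (3.1) and using adjunction shows that $\mathbb F$ is full. It reflects isomorphisms by Nakayama's lemma.

Given $T$, represent $N_p$ by a bounded complex $P^\bullet$ of projective $R_p$-modules with $d(P^n)\subset pP^{n+1}$. Let $Q^n\subset P^n$ be the preimage of $\theta(V^n_p)$. Since $pR_p=pA_p$, the module $Q^n$ is free over $A_p$ and $R_p\otimes Q^n=P^n$. The $Q^n$ form a subcomplex, which represents $\mathbb G(T)_p$. Hence $\mathbb G(T)$ is perfect and the natural map $\mathbb F\mathbb G(T)\to T$ is an isomorphism.

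(2) Choose $s$ such that $X$ has cohomology only in degrees $>s$. Truncation gives a triple $T_0\in\operatorname{Tri}_s(A)$ with first term $\tau_{\ge s}\mathbf L\nu^*X$. By (3.1) there is a map $X\to\mathbb G(T_0)$ which is bijective on $H^n$ for $n>s$.

Decompose $T_0$ into indecomposables. As $X$ is indecomposable, there is a summand $T$ for which $X\to\mathbb G(T)\to\tau_{>s}\mathbb G(T)$ is an isomorphism. In particular $X$ is a summand of $\mathbb G(T)$. If $T$ had $\Phi^n=0$ for all $n<s$, it would lie in $\operatorname{Tri}(A)$, and $X$ would be perfect. ∎

## 4. Representations of decorated bunches of semi-chains

### 4.1. Patterns

We use the field $k$ with the trivial valuation, and finitely many fields $L$ with discrete valuation $v$, uniformizer $\pi$ and residue field $k$. Some of the fields $L$ come with a subfield $K$ such that $L/K$ is totally ramified and quadratic. For these put $\sigma(c)=\operatorname{Tr}_{L/K}(c)-c$. For the other fields put $\sigma=\mathrm{id}$.

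Consider a countable set of indices $a$, each carrying one of these fields, $F_a$. A *space* is a collection of $F_a$-vector spaces $V_a$ of finite total dimension. A *pattern* $\Sigma$ divides the indices into pairs and singletons of the four kinds below. A *$\Sigma$-structure* on a space consists of the corresponding data.

- For a *tied* pair $\{a,b\}$, with $F_a=F_b$: a bijection $V_a\to V_b$, called a tie. The pattern prescribes whether it is linear or $\sigma$-semilinear.
- For a *free* index: nothing.
- For a *split* index, with $F_a=k$: a decomposition $V_a=V_a^+\oplus V_a^-$.
- For a *ramified* index, with $F_a=L\supset K$: a $K$-form $V_a^+$ of $V_a$. We put $V_a^-=\pi V_a^+$.

Split and ramified indices are called *special*. At a special index, let $e$ be the projection onto $V^+$ along $V^-$. Then
$$e(cz)=\sigma(c)\,ez+d(c)\,z,\qquad v(d(c))\ge v(c).\tag{4.1}$$
Here $d=0$ in the split case, and $d(c_0+c_1\pi)=-c_1\sigma(\pi)$ for $c_0,c_1\in K$ in the ramified case.

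The *plane* $\Pi$ is the structured space with basis $w,ew$. In the ramified case its $K$-form has basis $ew,\pi^{-1}(w-ew)$. It has two universal properties.

- **(U1)** Structure-preserving maps $f:\Pi\to V$ correspond to vectors $f(w)\in V$.
- **(U2)** Structure-preserving maps $f:V\to\Pi$ correspond to linear forms $\varphi$ on $V$, by $f(z)=\alpha(z)w+\varphi(z)ew$. Moreover $v(\alpha(z))\ge\min\{v(\varphi(z)),v(\varphi(ez))\}$.

For (U2), note that the coefficient of $ew$ maps each of $\Pi^\pm$ bijectively onto $F_a$. The estimate follows from $f(ez)=ef(z)$ and (4.1).

### 4.2. Filtered spaces and bunches

A *scale* for a field $F$ is a countable totally ordered set $I$ with an order-preserving action $i\mapsto i+n$ of $\mathbb Z$, such that $i+1\ge i$. For $F=k$ the action is trivial. An element $i$ is *decorated* if $i+1>i$.

A *filtered* $F$-vector space has a function $\deg:V\setminus0\to I$ which admits an *orthogonal basis* $(x_s)$, meaning
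$$\deg\sum c_sx_s=\max_{c_s\neq0}\,(\deg x_s-v(c_s)).$$
A linear map is *filtered* if it does not increase degrees.

The quotient $\operatorname{gr}_iV=V_{\le i}/V_{<i}$ is a vector space over $k$ if $i$ is decorated, and over $F$ otherwise. Powers of $\pi$ identify the quotients along an orbit. We fix a representative $i$ of each orbit and put $\operatorname{gr}V=(\operatorname{gr}_iV)_i$.

We have $\dim\operatorname{gr}V=\dim V$, and a family of vectors is orthogonal exactly when its leading terms are independent. So orthogonal families extend to orthogonal bases. Every linear map $\operatorname{gr}V\to\operatorname{gr}V'$ lifts to a filtered map. A filtered map $f$ is an isomorphism of filtered spaces if $\operatorname{gr}f$ is bijective.

**Definition 4.1.** A *decorated bunch of semi-chains* $\mathfrak X$ consists of an index set with a pattern $\Sigma$, a scale $I_a$ for each index, and a pattern $\Sigma'$ on the set of pairs $(a,i)$, where $i$ runs over the representatives in $I_a$. A *representation* is a filtered space $V$ with a $\Sigma$-structure on $V$ and a $\Sigma'$-structure on $\operatorname{gr}V$. Morphisms are filtered maps preserving both structures.

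Let $\operatorname{Filt}(\mathfrak X)$ be the category of filtered spaces $W$ with a $\Sigma'$-structure on $\operatorname{gr}W$. A representation is then a triple $(Q,W,\theta)$, where $Q$ is a $\Sigma$-structured space, $W\in\operatorname{Filt}(\mathfrak X)$, and $\theta:Q\to W$ is an isomorphism of spaces. If $\Sigma$ consists of ties and $\Sigma'$ has no special indices, this is the type of matrix problem studied in [BD1], for invertible matrices.

**Definition 4.2.** A *pencil* consists of $Q$, $W$ and linear maps $\theta_0,\theta_1:Q\to W$, with $\theta_1$ supported at one index $a$. Its members are the representations
$$X(J)=(Q^m,\,W^m,\,\theta_0\otimes1+\theta_1\otimes J),\qquad J\in\operatorname{Mat}_m(F_a).$$
A *one-parameter family* is a set of members given by one of the following ranges of $J$. The members must be defined and indecomposable, and isomorphic exactly for equivalent $J$.

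- (a) $J$ is any lift to the valuation ring of a Jordan block $J_m(\lambda)$ over $k$. Here $\lambda$ runs through $k\setminus\{0\}$ or through $k\setminus\{0,1\}$. Lifts of the same block are equivalent.
- (b) $J$ is an invertible matrix over $L$, indecomposable for the equivalence $J\sim gJ\tau(g)^{-1}$, with $\tau\in\{\mathrm{id},\sigma\}$ fixed.
- (c) $J$ is an indecomposable matrix over $K\subset L$ with $J+\pi$ invertible, up to conjugation.

**Theorem 4.3.** *The isomorphism classes of indecomposable representations of $\mathfrak X$ form countably many disjoint one-parameter families and a countable remainder. Members of families vanish at all $\Sigma$-free indices. No decorated degree occurs in a family of kind* (b) *or* (c).

### 4.3. The reduction step

We record the position of the filtration relative to the $\Sigma$-structure as a new filtration on $\operatorname{gr}V$, and then repeat. This is in the spirit of Bédard's algorithm, see [Lu]. The tied case of Step 1 below is the argument of Goldman and Iwahori [GI].

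**Proposition 4.4.** *Fix $\Sigma$ and the scales $I_a$. There are scales for the indices $(a,i)$ and a pattern $\Sigma''$ with the following property. For a filtered $\Sigma$-structured space $V$, the space $\operatorname{gr}V$ has a natural filtration whose associated graded space has a natural $\Sigma''$-structure. The resulting functor, to filtered spaces with a $\Sigma''$-structure on the associated graded space, is a representation equivalence.*

*Proof.* At a free index we use one-point scales and free indices. It remains to treat a single tied pair or a single special index. We already know that $\operatorname{gr}$ reflects isomorphisms.

*Step 1: adapted bases.* We claim that $V$ has an orthogonal basis with an involution $x\mapsto x^*$ of the following form.

- In the tied case, the tie sends $x\in V_a$ to $x^*\in V_b$.
- In the special case, either $\{x,x^*\}=\{w,ew\}$ with $\deg w<\deg ew$, or $x=x^*\in V^+\cup V^-$.

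In the special case we call $w$ *lower*, $ew$ *upper*, and $x=x^*$ *neutral*. At a ramified index we rescale neutral vectors so that they lie in $V^+$.

First we refine the degrees. Call two degrees commensurable if each is bounded above by a translate of the other. The degrees of $V$ fall into finitely many ordered classes. Each class is an undecorated element or a finite union of free orbits. In the latter case it embeds in $\mathbb R$, compatibly with order and translation. Keep an orthogonal basis, and give its vectors of undecorated degree the real value $0$. This defines a degree function with values in the lexicographically ordered group $\mathbb Z\times\mathbb R$, whose first coordinate numbers the classes. The original degree is a monotone function of the new one, so new orthogonal bases are also orthogonal in the original sense. We work with the new degrees and use induction on the dimension.

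In the tied case we have one space with two degree functions. Choose $x$ in a $\deg_a$-orthogonal basis with $\delta=\deg_bx-\deg_ax$ maximal. Then $\deg_bz\le\deg_az+\delta$ for all $z$. Extend $x$ to a $\deg_b$-orthogonal basis. The resulting projection onto the line of $x$ is filtered for $\deg_b$, and by this inequality also for $\deg_a$. So the line splits off.

In the special case choose $w$ in an orthogonal basis with $\delta=\deg ew-\deg w$ maximal, where $\deg0=-\infty$. If $\delta\le0$, then $e$ does not increase degrees, by (4.1). The leading terms of $V^+\cup V^-$ then span $\operatorname{gr}V$, and we are done.

If $\delta>0$, then (4.1) gives $\deg ez\le\deg z+\delta$ for all $z$. The vectors $w,ew$ are orthogonal. Otherwise some $z=\alpha w+\beta ew$ has $\deg z<\deg\alpha w=\deg\beta ew$. Then (4.1) gives $\deg ez=\deg\alpha w+\delta>\deg z+\delta$, a contradiction.

Extend $w,ew$ to an orthogonal basis, and let $\varphi$ be the coordinate of $ew$. By (U2), $\varphi$ defines a retraction of $V$ onto the plane spanned by $w,ew$. It is filtered, because $\deg(\varphi(z)ew)\le\deg z$ and
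$$\deg(\varphi(ez)w)\le\deg ez-\delta\le\deg z .$$
So the plane splits off.

Finally return to the original degrees. If now $\deg w=\deg ew$, the plane has constant undecorated degree, and we choose a neutral basis in it. This proves the claim.

*Step 2: the new filtration.* In the tied case let $(\operatorname{gr}_iV_a)_{\le j}$ be the image of $V_{a,\le i}\cap V_{b,\le j}$, and symmetrically for $V_b$. In the special case let $(\operatorname{gr}_iV)_{\le j}$ be the image of
$$V_{\le i}\cap e^{-1}V_{\le j}\quad(j\ge i),\qquad\qquad V_{\le i}\cap(V_{\le j}+eV_{\le j})\quad(j<i).$$
If $i$ is decorated, we forget the $\mathbb Z$-action on the set of these $j$. The definitions are functorial and additive, so they can be evaluated in an adapted basis.

In a plane, (4.1) shows that $\alpha w+\beta ew$

- lies in $V_{\le j}\cap e^{-1}V_{\le j}$ exactly when $\alpha ew,\beta ew\in V_{\le j}$;
- lies in $V_{\le j}+eV_{\le j}$ exactly when $\alpha w,\beta w\in V_{\le j}$.

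Thus in all cases the leading terms of an adapted basis are orthogonal for the new filtration, and
$$\text{the class of }cx\text{ has new degree }\deg(cx^*).\tag{4.2}$$

Denote the new graded pieces by $\operatorname{gr}_{ij}$. They are indexed by the $\mathbb Z$-orbits of pairs $(i,j)$. The same computation gives the following.

- A tie induces ties $\operatorname{gr}_{ij}V_a\to\operatorname{gr}_{ji}V_b$.
- At a special index, $e$ induces a $\sigma$-semilinear tie $\operatorname{gr}_{ij}\to\operatorname{gr}_{ji}$ for $i<j$.
- The map $e$ induces an idempotent on $\operatorname{gr}_{ii}$, which is spanned by neutral vectors. It defines a $K$-form if the index is ramified and $i$ is undecorated. Otherwise it defines a decomposition over $k$.

In the ramified decorated case, for neutral $x\in V^+$, the class of $\pi^nx$ lies in the $+$ part for even $n$ and in the $-$ part for odd $n$.

This defines $\Sigma''$. An object of the target category is determined by the dimensions of its graded pieces and of their $\pm$ parts. By (4.2), all of these are realized by prescribing the degrees of an adapted basis. Hence the functor is essentially surjective.

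*Step 3: fullness.* Let $g:\operatorname{gr}V\to\operatorname{gr}V'$ be a morphism of the target category. In adapted bases it is a sum of elementary maps $[x\mapsto cx']$ with
$$\deg cx'=\deg x,\qquad\deg cx'^*\le\deg x^*.$$
Call such a map *strict* if the inequality is strict. The non-strict ones form the matrix of the map induced on the pieces $\operatorname{gr}_{ij}$. There are three ways of lifting.

($\alpha$) Let $x$ be tied or lower. There is a structure-preserving map $f$ with $f(x)=cx'$ which vanishes on the basis vectors other than $x,x^*$. For lower $x$ this is (U1). We have $\deg f(x^*)\le\deg x^*$, using (4.1) for lower $x$, and the inequality is strict in the strict case. So $f$ is filtered, and in the strict case $\operatorname{gr}f=[x\mapsto cx']$.

($\beta$) Let $x$ be upper or neutral, and let the map be strict. Then $\deg cx'^*<\deg cx'$, so $x'=ew'$ is upper. Apply (U2) to the form $\varphi$ which is $c$ on $x$ and zero on the other basis vectors. The resulting $f$ vanishes on the basis vectors other than $x,x^*$. For $y\in\{x,x^*\}$ we have $f(y)=\varphi(y)x'+\alpha w'$, where
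$$\deg\alpha w'\le\deg cw'<\deg x^*\le\deg y .$$
Again $f$ is filtered and $\operatorname{gr}f=[x\mapsto cx']$.

($\gamma$) Let $x$ and $x'$ be neutral. Recall that $g$ preserves the structure on $\operatorname{gr}_{ii}$. So in the split case $x$ and $x'$ have the same sign, and in the ramified case $c$ can be chosen in $K$. Then $x\mapsto cx'$ is itself a morphism.

Subtract from $g$ the lifts of its non-strict terms with $x$ lower or neutral, or with $x\in V_a$ in the tied case. The difference induces zero on the corresponding pieces $\operatorname{gr}_{ij}$, and hence, by the ties, on all pieces. It is therefore a sum of strict maps. These lift exactly, by ($\alpha$) and ($\beta$). ∎

### 4.4. Proof of Theorem 4.3

The pattern $\Sigma'$, the new scales and $\Sigma''$ form a bunch $\mathfrak X'$. By Proposition 4.4, the functor $\rho:\operatorname{Rep}\mathfrak X\to\operatorname{Rep}\mathfrak X'$, $V\mapsto\operatorname{gr}V$, is a representation equivalence. We iterate it.

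*Step 1: termination.* Call a representation *terminal* if each non-zero $V_a$ has constant undecorated degree. The functor $\rho$ preserves the total dimension. It does not decrease the number of non-zero spaces $V_a$, and it does not increase the sum of the dimensions over the fields $L$. If both numbers are unchanged, the representation is terminal. Hence $\rho^nX$ is terminal for all large $n$.

To an indecomposable $X$ attach the least even $n$ for which $\rho^nX$ is terminal, together with the finite set of indices and degrees occurring in $\rho^nX$. This set determines the indices and degrees at all earlier stages. So we obtain countably many disjoint classes. Each class corresponds bijectively to the indecomposable terminal representations with given indices and degrees.

*Step 2: terminal representations.* Here $V=\operatorname{gr}V$, so we have a space with two structures. Form the graph whose vertices are the indices with $V_a\neq0$ and whose edges are the ties of both structures. By indecomposability it is a cycle or a path. Choose bases in which the ties are identity matrices and $\theta$ is the identity at all vertices but one.

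A cycle amounts to a linear or semilinear automorphism. Taking $\theta=J$ gives a family of kind (a) or (b). A path amounts to one vector space with two structures coming from its ends. There are three cases.

- One end is free. There are at most two indecomposables, of dimension one.
- Both ends are split. This is a case of the four subspace problem [GP]. With countably many exceptions, the indecomposables are given by $\theta=\left(\begin{smallmatrix}1&1\\1&J\end{smallmatrix}\right)$, where $J=J_m(\lambda)$ and $\lambda\ne0,1$.
- Both ends are ramified. Then $\theta=\alpha+\pi\beta$ is a Kronecker module $(\alpha,\beta)$ over $K$, which is regular since $\theta$ is invertible. The indecomposables are the family $\theta=J+\pi$ of kind (c) and the countable series $\theta=1+\pi J_m(0)$.

*Step 3: lifting pencils.* For the moment allow the maps of a pencil to go in either direction. Let $(Q',W',\theta_0',\theta_1')$ be a pencil for $\mathfrak X'$. By Proposition 4.4, $W'=\operatorname{gr}Q$ for a filtered $\Sigma$-structured space $Q$. Choose $W\in\operatorname{Filt}(\mathfrak X)$ with $\operatorname{gr}W=Q'$.

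Using orthogonal bases, lift $\theta_0',\theta_1'$ to filtered maps $\theta_0,\theta_1$ between $W$ and $Q$, keeping zero entries zero. If $\theta_1'$ is supported at a decorated degree, replace $J$ by any lift to the valuation ring. Then $\theta_0\otimes1+\theta_1\otimes J$ is an isomorphism of filtered spaces, and $\rho$ sends the corresponding representation to $X'(J)$. Each lifting reverses the direction of the pencil. Since $n$ is even, we obtain one-parameter families for $\mathfrak X$.

If $X$ is non-zero at an index that is free for the first pattern, then so is $\rho^2X$. Such an $X$ leads to a path with a free end, so it lies in no family. If a decorated degree occurs in $X$, the terminal graph contains a vertex with field $k$, which excludes kinds (b) and (c). ∎

## 5. Maximal Cohen–Macaulay modules over log canonical pairs

In this section $X=\operatorname{Spec}R$ is normal and local, and $(X,D)$ is a log canonical pair as in Section 2. For a branch $q$ of $D$, let $L_q$ be its function field.

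**Theorem 5.1.** *There are scales $I_q$, consisting of decorated elements, and a pattern with the following property. For $M\in\operatorname{CM}(R)$ the space $(M\otimes L_q)_q$ is naturally filtered, and its associated graded space is naturally structured. The resulting functor from $\operatorname{CM}(R)$ to such filtered spaces is full.*

The proof is a variant of Kahn's reduction [Ka]. It uses Langton's elementary modifications [La] on a stack of the kind introduced in [AH].

*Proof. Step 1: a regular model.* Take the resolution of Lemma 2.2. Let $E$ be the curve meeting the two $(-2)$-curves in case (iii), and any exceptional curve otherwise. The other exceptional curves form chains. They contract to rational singularities of a normal surface $Y$, projective over $X$ [Li, Theorem 27.1].

Let $y\in E$ be a closed point and $m=m_y$ the determinant of the chain contracted to it, with $m=1$ if there is none. Let $E'$ be the strict transform of $D$ if it passes through $y$. Otherwise let $E'$ be a formal curve transversal to the free end of the chain, or to $E$ if there is no chain. The class group of $\widehat{\mathcal O}_{Y,y}$ is the cokernel of the intersection matrix [Li, §§14–17]. So it is cyclic of order $m$ and generated by $E$. Also $(E\cdot E')_y=1/m$.

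Put $\mathcal S=\bigoplus_{n\in\mathbb Z}\mathcal O_Y(-nE)$, and let $t\in\mathcal S_{-1}$ be the canonical section. The completed stalk $S$ at $y$ has a unit of degree $m$. Choose $u\in S_a$ with divisor $E'+aE$.

Up to homogeneous units, $u^m$ and $t^m$ are equations of $mE'$ and $mE$. They restrict to uniformizers of $E$ and $E'$ respectively. The graded pieces of the domain $S/t$ are free of rank one over $\widehat{\mathcal O}_{E,y}$. So, counted over $m$ consecutive degrees, $S/(t,u^m)$ has length $m$ and $S/(t,u)$ has length one. Thus $S$ is graded regular with parameters $t,u$.

It follows that $\mathcal Y=[\operatorname{Spec}_Y\mathcal S/\mathbb G_m]$ is a regular stack with the following properties.

- The cohomology of a sheaf on $\mathcal Y$ is that of its degree zero part on $Y$.
- The Cartier divisor $\mathcal E=\{t=0\}$ is the projective line $E$ with weights $m_y$. Its complement is the punctured spectrum of $R$.
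- The strict transform $\mathcal D$ of $D$ meets $\mathcal E$ transversally in a reduced divisor $P$. Each component of $\mathcal D$ is obtained from the normalized branch by taking an $m_y$-th root of the closed point.

If $D$ has $r$ branches, Lemma 2.2 gives
$$\deg\omega_{\mathcal E}(P)=-2+r+\sum_{y\notin P}(1-1/m_y)\le0.\tag{5.1}$$
We use Serre duality and Harder–Narasimhan filtrations on $\mathcal E$ [GL]. The *slopes* of a bundle are those of its Harder–Narasimhan factors.

*Step 2: a canonical extension.* Put $\mathcal L=\mathcal O(-\mathcal E)|_{\mathcal E}$ and $\delta=\deg\mathcal L>0$. A module $M\in\operatorname{CM}(R)$ defines a vector bundle on $\mathcal Y\setminus\mathcal E$. This extends to a vector bundle $\mathcal M$ on $\mathcal Y$. Write $F=\mathcal M|_{\mathcal E}$.

Suppose that $F$ has positive slopes and that $F'=\mathcal M'|_{\mathcal E}$ has slopes $\le\delta$. Then every map $M\to M'$ extends to $\mathcal M\to\mathcal M'$. Indeed, a pole of order $n\geq1$ would give a non-zero map $F\to F'\otimes\mathcal L^{-n}$.

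Extensions of both kinds exist, by twisting. So the extensions of $M$ with positive slopes lie in a fixed bundle, and there is a maximal one, $\mathcal M$. Let $G\subset F$ be the part with slopes $>\delta$. The kernel of $\mathcal M(\mathcal E)\to(F/G)\otimes\mathcal L^{-1}$ is a vector bundle containing $\mathcal M$. Its restriction to $\mathcal E$ is an extension of $G\otimes\mathcal L^{-1}$ by $F/G$, and so has positive slopes. By maximality $G=0$. Thus $M$ has a functorial extension $\mathcal M$ with slopes in $(0,\delta]$.

For two such extensions and $n\ge1$, (5.1) gives
$$\operatorname{Ext}^1(F,F'\otimes\mathcal L^n(-P))=\operatorname{Hom}(F'\otimes\mathcal L^n,F\otimes\omega_{\mathcal E}(P))^*=0 .$$
By the theorem on formal functions, $H^1(\mathcal Y,\mathcal Hom(\mathcal M,\mathcal M')(-\mathcal E-\mathcal D))=0$. Hence the restriction map
$$\operatorname{Hom}_R(M,M')\to\operatorname{Hom}(\mathcal M|_{\mathcal D},\mathcal M'|_{\mathcal D})\times_{\operatorname{Hom}(F|_P,F'|_P)}\operatorname{Hom}(F,F')\tag{5.2}$$
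is surjective.

*Step 3: restriction from $\mathcal E$ to $P$.* Let $G,G'$ be stable bundles with $\mu(G)\le\mu(G')$, and put $\tau G=G\otimes\omega_{\mathcal E}(P)$. Since $\deg\omega_{\mathcal E}<0$, we have $\operatorname{Ext}^1(G,G')=0$. So every bundle is a direct sum of stable ones, and there is an exact sequence
$$\operatorname{Hom}(G,G'(-P))\to\operatorname{Hom}(G,G')\to\operatorname{Hom}(G|_P,G'|_P)\to\operatorname{Hom}(G',\tau G)^*\to0 .$$
If $\mu(G)<\mu(G')$, every map $G|_P\to G'|_P$ therefore lifts. If the slopes are equal, then
$$\dim\operatorname{Hom}(G|_P,G'|_P)=\dim\operatorname{Hom}(G,G')+\dim\operatorname{Hom}(G',\tau G).$$

The category $\operatorname{Coh}P$ is semisimple. Hence, among the stable bundles of a given slope, one of the following holds for $G$.

- $\mu(\tau G)<\mu(G)$. Then $G|_P$ is simple and occurs in no other restriction.
- $\tau G\cong G$. Then $G|_P$ is the sum of two distinct simple sheaves, which occur in no other restriction.
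- $\tau G\not\cong G$ has the same slope as $G$. Then $G|_P\cong(\tau G)|_P$ is simple and occurs in no further restriction.

Consider the pairs consisting of a simple sheaf on $P$ and a slope. In these three cases we declare the relevant pairs free, tied and split, respectively. Pairs which do not occur are declared free.

The restrictions to $P$ of the Harder–Narasimhan factors of $F$ now form a structured space. A map $F|_P\to F'|_P$ lifts to $F\to F'$ exactly when it respects the Harder–Narasimhan filtrations and this structure.

*Step 4: conclusion.* Over a branch $q$ with weight $m$, the bundle $\mathcal M|_{\mathcal D}$ is an increasing chain of lattices $\Lambda_i\subset M\otimes L_q$. Here $i\in\frac1m\mathbb Z$ and $\pi\Lambda_i=\Lambda_{i-1}$. Its restriction to $P$ consists of the spaces $\Lambda_i/\Lambda_{i-1/m}$, with $i$ taken modulo $\mathbb Z$.

Let $I_q=\frac1m\mathbb Z\times\mathbb Q$, ordered lexicographically, with $\mathbb Z$ acting on the first factor. Give $z\in\Lambda_i\setminus\Lambda_{i-1/m}$ the degree $(i,-\mu)$, where $\mu$ is maximal such that the class of $z$ lies in the restriction of the part of $F$ with slopes $\ge\mu$. The associated graded space is the structured space of Step 3. Fullness follows from Step 3 and (5.2). ∎

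## 6. Complexes over singularities of slc type

Let $A$ be of slc type. We define a bunch $\mathfrak X_A$ as follows.

- The indices are the pairs $(q,n)\in\widetilde Z\times\mathbb Z$, with field $L_q$.
- The pattern $\Sigma$ ties $(q,n)$ to $(q',n)$ if $q,q'$ are the two points over a split node. Over a non-split node, $(q,n)$ is ramified.
- The scale at $(q,n)$ is
$$t_1<t_2<\dots<I_q<\dots<s_2<s_1,$$
where the $t_l$ and $s_l$ are undecorated.
- The pattern $\Sigma'$ ties $(q,n,t_l)$ to $(q,n-1,s_l)$. On the scales $I_q$ it is, for each $n$, the pattern of Theorem 5.1.

A $\Sigma$-structure on $\Phi(N)=(\Phi^n(N))_n$ is just a $K$-form of each $\Phi^n(N)$. Let $\mathcal P\subset D^b(\operatorname{Coh}\widetilde U)$ be the full subcategory of complexes whose cohomology has no torsion outside $\widetilde Z$.

**Proposition 6.1.** *The functor $\Phi$ lifts to a full functor $\mathcal P\to\operatorname{Filt}(\mathfrak X_A)$. It reflects isomorphisms, and its essential image is closed under direct summands.*

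*Proof.* The category $\operatorname{Coh}\widetilde U$ is hereditary, and torsion subsheaves split off. So each object of $\mathcal P$ is a finite sum of objects $M[-n]$ and $T_{q,l}[-n]$, where $M\in\operatorname{CM}(R)$ is indecomposable and $T_{q,l}=R_q/q^lR_q$. These objects have local endomorphism rings.

We filter $\Phi(M[-n])$ by Theorem 5.1. At $q$, the object $T_{q,l}[-n]$ is the complex $R_q\xrightarrow{z^l}R_q$ in degrees $n-1,n$, where $z$ is a uniformizer of $R_q$. We give its two fibres the degrees $s_l$ and $t_l$, and tie them by the given bases.

We claim that the morphisms between these objects induce exactly the morphisms of $\operatorname{Filt}(\mathfrak X_A)$. For two bundles in the same degree this is Theorem 5.1. For bundles in different degrees, all maps between the fibres are zero.

If one object is torsion, morphisms are computed by chain maps over $R_q$. A chain map $T_{q,l}\to T_{q,l'}$ is a pair $(\alpha,\beta)$ with $\beta z^l=z^{l'}\alpha$. Modulo $z$, it gives:

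- an arbitrary map $t_l\to t_{l'}$ and zero on the other fibre, if $l>l'$;
- an arbitrary map $s_l\to s_{l'}$ and zero on the other fibre, if $l<l'$;
- the same arbitrary scalar on both fibres, if $l=l'$.

In the remaining cases the two complexes overlap in at most one degree. There one gets all maps from an $s$-fibre to a bundle fibre or a $t$-fibre, and all maps from a bundle fibre to a $t$-fibre. In the opposite directions one gets only zero. This proves the claim, and hence fullness.

A full functor which kills no non-zero object of a Krull–Schmidt category has its kernel in the radical and preserves local endomorphism rings. This gives the remaining assertions. ∎

**Theorem 6.2.** *Let $A$ be of slc type. Up to isomorphism, the indecomposable objects of $D^b(\operatorname{Coh}U)$ are the following.*

1. *The shifts of the sheaves $A_p/p^lA_p$, where $p$ is a regular closed point of $U$.*
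2. *The members of countably many disjoint one-parameter families*
$$\mathbb G(N^m,\,V^m,\,\theta_0\otimes1+\theta_1\otimes J),$$
*with the ranges of $J$ and the isomorphism criteria of Definition 4.2. These complexes are perfect. A family of kind* (b) *or* (c) *is supported at a single node.*
3. *Countably many further objects, among them all non-perfect ones.*

*Proof.* Torsion outside $\widetilde Z$ splits off from any triple and gives the objects (1). On triples with $N\in\mathcal P$, consider the functor
$$(N,V,\theta)\mapsto(C\otimes_KV,\ \Phi(N),\ \theta)\in\operatorname{Rep}\mathfrak X_A .$$
By Proposition 6.1 it is full and reflects isomorphisms. Its essential image consists of the $(Q,W,\theta)$ with $W$ in the image of $\Phi$, and so is closed under summands. Hence the functor preserves indecomposability and is injective on isomorphism classes.

If one member of a family lies in the image, then so does the space $W$ of its pencil, and the whole family comes from triples. The description of the perfect complexes now follows from Theorems 3.2(1) and 4.3. In kinds (b) and (c) no decorated degree occurs, so $N$ is torsion. An indecomposable torsion complex is supported at one point.

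The same argument applies to $\operatorname{Tri}_s(A)$, if we declare the indices $(q,n)$ with $n<s$ to be $\Sigma$-free. The triples in Theorem 3.2(2) are non-zero at such an index. By Theorem 4.3 there are only countably many of them. ∎

The families and the objects in (3) are labelled by the finite combinatorial data of §4.4. So the theorem keeps its content when $k$ is countable.

**Corollary 6.3.** *If $A$ is of slc type, then $\operatorname{CM}(A)$ is tame. All but countably many indecomposable maximal Cohen–Macaulay modules lie in at most countably many families of kind* (a). *The members of these families are maximal Cohen–Macaulay modules which are locally free on $U$.*

*Proof.* A torsion-free perfect sheaf on $U$ is locally free. If it belongs to a family, then $N$ is a vector bundle. So the family has kind (a), and all its members are vector bundles. ∎

**Remark 6.4.** For a degenerate cusp all nodes are split and all components have type (ii), so that $\omega_{\mathcal E}(P)$ is trivial. Only ties occur, and every terminal graph is a cycle. Thus the objects in (3) are exactly the non-perfect ones. This extends to complexes the correspondence in [BD1] between bands and modules that are locally free on $U$. The rings $D(\underline w)$ and $\widetilde D(\underline w)$ of [BD1] are also of slc type, with one and two non-split nodes respectively.

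## 7. Singularities of wild type

Put $\mathbb W=k$ if $A$ contains a field and $\mathbb W=W(k)$ otherwise. Fix a coefficient homomorphism $\mathbb W\to A$.

**Theorem 7.1.** *If $A$ is not of slc type, then $\operatorname{Coh}U$ is wild in the following sense.*

1. *Suppose that $p\in U$ is singular and not a node. Then a full subcategory of sheaves supported at $p$ admits a representation equivalence to the finite-dimensional $K_p\langle x,y\rangle$-modules.*
2. *Otherwise there is an exact functor $H\mapsto\mathcal F(H)$ from the $\mathbb W\langle x,y\rangle$-modules that are free of finite rank over $\mathbb W$ to $\operatorname{Coh}U$, with two properties. If $\mathcal F(H)\cong\mathcal F(H')$, then $k\otimes H\cong k\otimes H'$. If $k\otimes H$ is indecomposable, then so is $\mathcal F(H)$.*

*Proof.* (1) We use the main theorem of Klingler and Levy [KL]. It says that a non-artinian complete local ring has such a subcategory of modules of finite length, unless it is a homomorphic image of a Dedekind-like ring. Local Dedekind-like rings are the discrete valuation rings and the nodes. Their one-dimensional Cohen–Macaulay quotients are of the same kind. So the theorem applies to the completion of the excellent ring $A_p$.

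(2) Let $(\operatorname{Spec}R_1,D)$ be a component which is not log canonical. Fix a branch $q$ of $D$. By Lemma 2.2, $b=B\cdot D_q>1$. Let $O\subset L_q$ be the normalization of $O'=R_1/q$, with uniformizer $\pi$.

*Step 1: a flagged module of rank three.* For $i\in\mathbb Z$ let $N_i$ be the $i$-th reflexive power of $\omega_{R_1}(D)$. Adjunction identifies $N_1\otimes L_q$ with $\omega_O\otimes L_q$. Let $\eta$ generate $\pi^{-1}\omega_O$. For $s\in N_i$, write its image in $N_i\otimes L_q$ as $\psi(s)\eta^i$. We need two facts.

($\alpha$) *If $i<0$, then $v(\psi(s))>0$.* On the log resolution, $s$ is a rational section of $\omega_Y(D_Y)^{\otimes i}$ with divisor $f^*\operatorname{div}s-iB$. The numerical pull-back $f^*\operatorname{div}s$ is effective. Restricting to $D_q$ gives $v(\psi(s))-i\ge-ib$, that is, $v(\psi(s))\ge i(1-b)>0$.

($\beta$) *If $s\in N_1$ vanishes at all other branches, then $v(\psi(s))\ne0$.* Such an $s$ lies in $\omega_{R_1}(q)$, so its image $\bar s$ lies in $\omega_{O'}$. Suppose $v(\psi(s))=0$. Since $O=O'+\pi O$, we get $\pi^{-1}\omega_O=O'\bar s+\omega_O\subset\omega_{O'}$. But $\omega_O=\operatorname{Hom}_{O'}(O,\omega_{O'})$ is the largest $O$-submodule of $\omega_{O'}$, a contradiction.

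Put $M_0=N_0\oplus N_1\oplus N_2$. At each branch other than $q$, give its fibre the flag induced by $N_0\subset N_0\oplus N_1$. At $q$, in the basis $1,\eta,\eta^2$, take the flag formed by the line through $(1,1,0)$ and the plane $x_0-x_1+x_2=0$. Let $\Gamma$ be the ring of endomorphisms of $M_0$ preserving all these flags.

An element of $\Gamma$ is a matrix $(\varphi_{ij})$ with $\varphi_{ij}\in N_{i-j}$. Put $\psi_{ij}=\psi(\varphi_{ij})$. It acts on the line at $q$ by $c_0=\psi_{00}+\psi_{01}$, and on the quotient by the plane by $c_2=\psi_{02}-\psi_{12}+\psi_{22}$. Invariance of the line and of the plane also gives
$$\psi_{10}=c_0-\psi_{11},\qquad\psi_{21}=\psi_{11}-\psi_{01}-c_2 .$$
By ($\alpha$) both elements lie in $O$, and by ($\beta$) they are not units. Hence $c_0$, $c_2$ and all $\psi_{ii}$ have the same residue in $k$. Taking the trace shows that the eigenvalue on the middle factor of the flag has this residue too.

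The common residue is a homomorphism $\chi:\Gamma\to k$. In particular, $\Gamma$ has no non-trivial idempotents. Being finite over the complete ring $R_1$, it is local with radical $\ker\chi$.

*Step 2: three flags.* Given $H$, put $G=H^2$. Let $G_1=H\oplus0$ and $G_2=0\oplus H$, and let $G_3,G_4,G_5$ be the graphs of $1,x,y$. With $\Delta$ the diagonal, consider in $H^4=G\oplus G$ the flags of direct summands
$$G_1\oplus0\subset G\oplus0\subset G\oplus G_2,\qquad0\oplus G_3\subset0\oplus G\subset G_4\oplus G,\qquad\Delta(G_5)\subset\Delta(G).$$
A linear map $k\otimes H^4\to k\otimes H'^4$ preserves them exactly when it equals $g^{\oplus4}$ for a $k\langle x,y\rangle$-linear map $g$.

Put $M(H)=M_0\otimes_{\mathbb W}H^4$, with the flags induced from $M_0$. At $q$, refine the three factors $L_q\otimes H^4$ by the three flags above.

A flag-preserving map $\varphi:M(H)\to M(H')$ is a matrix over $\Gamma$. On each of the three factors it acts by a matrix over $O$ with residue $\chi(\varphi)$. So $\chi(\varphi)$ preserves all three flags and defines a homomorphism $k\otimes H\to k\otimes H'$.

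*Step 3: encoding the flags in a sheaf.* Regard $M=M(H)$ as a bundle on $\widetilde U$, zero on the other components, and put $W=M\otimes C$. The kernel of the multiplication map $C\otimes_KW\to W$ is the twist $W^\sigma$ of $W$ by the standard involution of $C/K$. It inherits the flags. We number their steps $1,2,\dots$ independently of $H$, the last step being the whole space.

For $r\in\widetilde Z$, lift the $r$-component of $W^\sigma$ to a free $R_r$-module $P_r$ with a flag of summands $P_r^l$. Put
$$T=\bigoplus_r\Big(P_r\Big/\sum_lr^lP_r^l\Big).$$
Then $T\otimes C=W^\sigma$, and the $l$-th step of the flag at $r$ is the image of the elements killed by $r^l$.

Choose a splitting $C\otimes_KW\cong W\oplus W^\sigma$. It gives $N=M\oplus T$ the $K$-form $V=1\otimes W$ of $N\otimes C$. Let $\mathcal F(H)\subset\nu_*N$ be the preimage of $V$. We choose the lifts and the splitting once for $M_0$, then tensor with $H^4$ and refine as in Step 2. This makes $\mathcal F$ an exact functor.

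We have $\nu^*\mathcal F\cong N$, a special case of patching [Fe]. Indeed, at a node $p$ the module $\mathcal F_p$ generates $N_p$, so $p\mathcal F_p=pN_p$. The cokernel of $\mathcal F_p\to R_p\otimes\mathcal F_p$ is therefore $(C_p/K_p)\otimes V_p$, which maps isomorphically onto $N_p/\mathcal F_p$.

So a morphism $\mathcal F(H)\to\mathcal F(H')$ extends uniquely to a morphism $N\to N'$. This sends $T$ to $T'$ and induces a map $\varphi:M(H)\to M(H')$. It preserves the $K$-forms, so it acts on $C\otimes_KW$ by $1\otimes\varphi$, and on $T\otimes C$ by the twist of $\varphi$. Hence $\varphi$ preserves the flags. By Step 2 we obtain maps
$$\operatorname{Hom}(\mathcal F(H),\mathcal F(H'))\to\operatorname{Hom}_{k\langle x,y\rangle}(k\otimes H,k\otimes H')$$
compatible with composition. This proves the first property.

Finally, let $\varepsilon$ be an idempotent of $\mathcal F(H)$ with image zero under this map. Then $\varphi$ is an idempotent matrix over the radical of $\Gamma$, so $\varphi=0$. Thus $\varepsilon$ maps $N$ into $T$ and vanishes on $T\otimes C$. It is therefore nilpotent, hence zero. This proves the second property. ∎

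**Remark 7.2.** The sheaves in Theorem 7.1 have torsion. The theorem therefore concerns $\operatorname{Coh}U$ and its derived category, and does not assert that $\operatorname{CM}(A)$ is wild.

## References

[AH] D. Abramovich, B. Hassett, *Stable varieties with a twist*, in: Classification of algebraic varieties, EMS, 2011, 1–38.

[BC] R. Bennett-Tennenhaus, W. Crawley-Boevey, *Semilinear clannish algebras*, arXiv:2204.12138.

[Bo] V. Bondarenko, *Representations of bundles of semichained sets and their applications*, Algebra i Analiz 3 (1991), no. 5, 38–61.

[BGS] R.-O. Buchweitz, G.-M. Greuel, F.-O. Schreyer, *Cohen–Macaulay modules on hypersurface singularities II*, Invent. Math. 88 (1987), 165–182.

[BD1] I. Burban, Yu. Drozd, *Maximal Cohen–Macaulay modules over non-isolated surface singularities and matrix problems*, Mem. Amer. Math. Soc. 248 (2017); arXiv:1002.3042.

[BD2] I. Burban, Yu. Drozd, *Coherent sheaves on rational curves with simple double points and transversal intersections*, Duke Math. J. 121 (2004), 189–229.

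[BD3] I. Burban, Yu. Drozd, *Derived categories of nodal algebras*, J. Algebra 272 (2004), 46–94.

[BD4] I. Burban, Yu. Drozd, *Non-commutative nodal curves and derived tame algebras*, arXiv:1805.05174.

[CB] W. Crawley-Boevey, *Functorial filtrations II: clans and the Gelfand problem*, J. London Math. Soc. 40 (1989), 9–30.

[DGK] Yu. Drozd, G.-M. Greuel, I. Kashuba, *On Cohen–Macaulay modules on surface singularities*, Mosc. Math. J. 3 (2003), 397–418.

[FR] J. Fernández de Bobadilla, A. Romano Velázquez, *Reflexive modules on normal Gorenstein Stein surfaces, their deformations and moduli*, arXiv:1812.06543.

[Fe] D. Ferrand, *Conducteur, descente et pincement*, Bull. Soc. Math. France 131 (2003), 553–585.

[GL] W. Geigle, H. Lenzing, *A class of weighted projective curves arising in representation theory of finite dimensional algebras*, Lecture Notes in Math. 1273 (1987), 265–297.

[GP] I. Gelfand, V. Ponomarev, *Problems of linear algebra and classification of quadruples of subspaces in a finite-dimensional vector space*, Colloq. Math. Soc. János Bolyai 5 (1972), 163–237.

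[GI] O. Goldman, N. Iwahori, *The space of $\mathfrak p$-adic norms*, Acta Math. 109 (1963), 137–177.

[Ka] C. Kahn, *Reflexive modules on minimally elliptic singularities*, Math. Ann. 285 (1989), 141–160.

[KL] L. Klingler, L. Levy, *Representation type of commutative Noetherian rings I: local wildness*, Pacific J. Math. 200 (2001), 345–386.

[Ko] J. Kollár, *Singularities of the minimal model program*, Cambridge Univ. Press, 2013.

[La] S. Langton, *Valuative criteria for families of vector bundles on algebraic varieties*, Ann. of Math. 101 (1975), 88–110.

[Li] J. Lipman, *Rational singularities, with applications to algebraic surfaces and unique factorization*, Publ. Math. IHÉS 36 (1969), 195–279.

[Lu] G. Lusztig, *Parabolic character sheaves I*, Mosc. Math. J. 4 (2004), 153–179.
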